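\documentclass[11pt,oneside]{amsart}
\usepackage[a4paper, hmargin={2.8cm, 2.8cm}, vmargin={2.5cm, 2.5cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\PE}{\operatorname{PE}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\NHilb}{\operatorname{NHilb}}
\newcommand{\Quot}{\operatorname{Quot}}
\newcommand{\ud}{\underline{d}}
\newcommand{\hd}{\underline{\hat{d}}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

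\title[Nested Hilbert schemes via the affine line]{Virtual K-theory of the
nested Hilbert scheme on $\C^2$ via the affine line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Minddal proved that the map of nested Hilbert schemes of points on $\C^2$ which
forgets the largest subscheme sends the virtual structure sheaf to a constant
multiple of the virtual structure sheaf. We give a short proof. Read row by row,
the relevant sum over Young diagrams is a specialization of the fixed point
formula for the $\chi_y$-genus of a Quot scheme of the affine line, and the
smaller diagram enters only through the framing weights. An involution
exchanging the ends of two rows shows that these weights do not matter. The same
argument evaluates the constant and allows a tautological insertion, which
refines the generating series by one parameter for each step of the nesting.
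\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Generating series of $K$-theoretic invariants of Hilbert schemes of points are
often plethystic exponentials. The basic example is the Euler characteristic of
the structure sheaf of $\Hilb^n(\A^2)$, taken equivariantly for the torus
$T=\mathbb{G}_m^2$.

\begin{theorem}[{see \cite[Section 4]{NY} or \cite[Theorem 3.2]{WZ}}]\label{classical}
\[\sum_{n\geq 0}u^n\chi_T(\Hilb^n(\A^2),\oo)=\PE\left(\frac{u}{(1-t_1)(1-t_2)}\right),\]
where $\PE(f)=\exp\big(\sum_{n\geq 1}f_n/n\big)$ and $f_n$ is obtained from $f$
by raising every variable to the $n$-th power.
\end{theorem}

Nested Hilbert schemes of points on a surface are usually singular. They carry a
perfect obstruction theory due to Gholampour, Sheshmani and Yau \cite{GSY}, which
Gholampour and Thomas \cite{GT} recovered from a description by degeneracy loci.
For the scheme $\NHilb^{(d_0,\dots,d_r)}(\A^2)$ of chains whose lengths increase
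by $d_0,\dots,d_r$, Minddal \cite{Min} obtained the same virtual structure sheaf
from a non-commutative nested Hilbert scheme. The main theorem of \cite{Min}
computes the pushforward of this sheaf along the map forgetting the largest
subscheme, and has the following consequence.

\begin{theorem}[\cite{Min}]\label{Minddal series}
With $\ft=t_1t_2$,
\[\sum_{d_0,\dots,d_r\geq 0}q_0^{d_0}\cdots q_r^{d_r}\,
\chi_T(\NHilb^{(d_0,\dots,d_r)}(\A^2),\oo^{\vir})
=\PE\left(\frac{q_0+(1-\ft)(q_1+\cdots+q_r)}{(1-t_1)(1-t_2)}\right).\]
\end{theorem}

The proof of the pushforward formula in \cite{Min} first factors the virtual
structure sheaf, using a surjection of bundles on the non-commutative spaces.
Localization then leaves the claim that a sum over the Young diagrams
$\mu\supset\lambda$ with $n$ extra boxes does not depend on $\lambda$. For this
the summands are rewritten in terms of addable and removable boxes, the effect
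of changing $\lambda$ by one box is encoded in an auxiliary rational function,
and that function is determined from its residues by induction on $n$.

There is also a plethystic formula one dimension lower, for the smooth scheme
$\Quot^n_N(\A^1)$ of length $n$ quotients of $\oo_{\A^1}^{\oplus N}$. Let a torus
$\mathbf{T}$ act with weight $t_1$ on the coordinate of $\A^1$ and with
\emph{framing weights} $a_0,\dots,a_{N-1}$ on the summands.

\begin{theorem}[{\cite[Section 1.3]{OS}}]\label{Quot series}
\[\sum_{n\geq 0}u^n\chi_{\mathbf{T}}(\Quot^n_N(\A^1),\wedge^\bullet_{-t_2}\Omega)
=\PE\left(\frac{u(1-t_2^N)(1-\ft)}{(1-t_1)(1-t_2)}\right).\]
\end{theorem}

Up to inverting the torus weights, this is the case $r_0=0$ of the wall-crossing
formula of Ohkawa and Shiraishi for handsaw quiver varieties. They also record an
argument of Noumi deducing it from a hypergeometric transformation of Langer,
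Schlosser and Warnaar \cite{LSW}. See \cite{HYY} for such formulas in physics.

In this paper we observe that Minddal's sum is obtained from the fixed point
formula for Theorem \ref{Quot series} by setting $a_i=t_1^{\lambda_i}t_2^i$ and
then replacing $t_2^N$ by $0$. It is independent of $\lambda$ because the right
hand side contains no $a_i$. We do not assume Theorem \ref{Quot series}: the
identity we need is proved in Section \ref{line} by pairing off poles. The
resulting proof of the pushforward formula needs no factorization on an ambient
space, no auxiliary function and no induction. Its only inputs are localization
and the $q$-binomial theorem. Keeping $t_2^N$ as a free parameter costs nothing
and refines Theorem \ref{Minddal series}; see Corollary \ref{series}.

The reduction to a sum over Young diagrams, and our notation for it, follow
\cite{Min}. The individual devices below also have precedents. Proving that a
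fixed point sum is constant and evaluating it in a limit is the rigidity method
of Atiyah and Hirzebruch \cite{AH}, applied to framing weights for example in
\cite{FMR}. Truncating Young diagrams to $N$ rows by setting a parameter equal to
$t_2^N$ is standard in gauge theory \cite[Section 4.1]{AHKS}. The vanishing of the
terms not indexed by partitions is familiar from the Pieri rules
\cite[VI.6]{Mac}. Finally, Arbesfeld, Kool and Laarakker \cite{AKL} relate nested
Hilbert schemes to a different $\chi_y$-genus, that of framed sheaves on $\PP^2$,
by specializing framing weights.

\section{The results}

For $\ud=(d_0,\dots,d_r)\in\Z_{\geq0}^{r+1}$ let
\[\NHilb^{\ud}(\A^2)=\{I_{r+1}\subset\cdots\subset I_1\subset I_0=\C[x_1,x_2]
\mid \dim_\C I_i/I_{i+1}=d_i\},\]
where the $I_i$ are ideals, and let $\mathcal{G}_i$ be the vector bundle with
fibre $G_i=I_i/I_{i+1}$. We write $\oo^{\vir}_{\ud}$ for the $T$-equivariant
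virtual structure sheaf of either \cite{GSY} or \cite[Definition 5.1]{Min}; the
proof covers both. Let $\omega_{\A^2}^{[n]}$ be the tautological bundle on
$\Hilb^n(\A^2)$ associated to the canonical bundle. Part (a) of the following is
\cite[Theorem 2.1]{Min}.

\begin{theorem}\label{main}
Let $r\geq1$, $\ud=(d_0,\dots,d_r)\in\Z_{\geq0}^{r+1}$ and
$\hd=(d_0,\dots,d_{r-1})$, and let
\[p:\NHilb^{\ud}(\A^2)\to\NHilb^{\hd}(\A^2)\]
be the map forgetting $I_{r+1}$.
\begin{enumerate}
\item[(a)] We have
\[p_*\oo^{\vir}_{\ud}=\alpha_{d_r}\cdot\oo^{\vir}_{\hd},\qquad
\alpha_n=\chi_T\big(\Hilb^n(\A^2),\wedge^\bullet_{-1}\omega_{\A^2}^{[n]}\big).\]
\item[(b)] More generally, for a variable $m$ we have
\[p_*\big(\wedge^\bullet_{-m}\mathcal{G}_r^\vee\cdot\oo^{\vir}_{\ud}\big)
=\alpha_{d_r}(m)\cdot\oo^{\vir}_{\hd},\]
where the polynomials $\alpha_n(m)$ are defined by
\[\sum_{n\geq0}\alpha_n(m)u^n=\PE\left(\frac{u(1-m)(1-\ft)}{(1-t_1)(1-t_2)}\right)\]
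and satisfy $\alpha_n(0)=\alpha_n$.
\end{enumerate}
\end{theorem}

\begin{remark}
The map $p$ is not proper for $d_r>0$. As in \cite{Min}, pushforwards and Euler
characteristics are therefore taken in localized equivariant $K$-theory; see
Section \ref{localization}. The statement in \cite{Min} formally allows $r=0$,
but is only used for $r\geq1$. The restriction is necessary: for $r=0$ and
$d_0=1$ the two sides of (a) differ by the factor $1-\ft$.
\end{remark}

Theorem \ref{Minddal series} is the case $m_1=\cdots=m_r=0$ of the next formula.

\begin{corollary}\label{series}
For every $r\geq0$,
\[\sum_{\ud}q_0^{d_0}\cdots q_r^{d_r}\,\chi_T\Big(\NHilb^{\ud}(\A^2),
\prod_{i=1}^r\wedge^\bullet_{-m_i}\mathcal{G}_i^\vee\cdot\oo^{\vir}_{\ud}\Big)
=\PE\left(\frac{q_0+(1-\ft)\sum_{i=1}^r(1-m_i)q_i}{(1-t_1)(1-t_2)}\right).\]
\end{corollary}

\begin{proof}
The bundles $\mathcal{G}_i$ with $i<r$ are pulled back along $p$. Applying
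Theorem \ref{main}(b) and the projection formula $r$ times, the term indexed by
$\ud$ has coefficient
\[\chi_T(\Hilb^{d_0}(\A^2),\oo)\,\alpha_{d_1}(m_1)\cdots\alpha_{d_r}(m_r).\]
Now sum over $\ud$, using Theorem \ref{classical} and $\PE(f+g)=\PE(f)\PE(g)$.
\end{proof}

\section{Preliminaries}

\subsection{Notation and conventions}
The functions $x_1,x_2$ have $T$-weights $t_1,t_2$, so that
$\omega_{\A^2}=\ft\,\oo_{\A^2}$. We put
\[M=(1-t_1)(1-t_2),\qquad \phi(w)=\frac{1-t_2w}{1-w}.\]
Representations of $T$ are identified with their characters, and $(-)^\vee$
inverts $t_1$ and $t_2$. For a finite sum of monomials $V=\sum_w n_ww$ with
$n_w\in\Z$ we have $\wedge^\bullet_{-m}V=\prod_w(1-mw)^{n_w}$.

The rows $\lambda_0\geq\lambda_1\geq\cdots$ of a Young diagram $\lambda$ are
numbered from $0$, and its boxes are identified with the monomials $t_1^st_2^i$
for $0\leq s<\lambda_i$. The quotient of $\C[x_1,x_2]$ by the corresponding
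monomial ideal $I_\lambda$ has character $Q_\lambda=\sum_{z\in\lambda}z$.

We use the $q$-binomial theorem \cite[(1.3.2)]{GR} in the form
\begin{equation}\label{qbinomial}
\sum_{k\geq0}u^k\prod_{s=1}^k\phi(t_1^s)=\PE\left(\frac{u(1-\ft)}{1-t_1}\right).
\end{equation}

\subsection{Perfect obstruction theories}
All we need from the two obstruction theories is the class of the virtual tangent
space at a fixed point $I_\bullet$, which can be read off from their definitions.

The theory of \cite{GSY} is restricted from $\PP^2$. Regard the $I_i$ as ideal
sheaves on $\PP^2$ and write $\chi(-,-)=\sum_k(-1)^k\operatorname{Ext}^k_{\PP^2}(-,-)$.
By \cite[Section 2]{GSY} or \cite[Theorem 2]{GT},
\begin{equation}\label{GSY tangent}
T^{\vir}=\chi(\oo,\oo)-\sum_{i=1}^{r+1}\chi(I_i,I_i)+\sum_{i=1}^r\chi(I_{i+1},I_i).
\end{equation}
For $r=0$ this is the ordinary tangent space of the smooth variety
$\Hilb^{d_0}(\A^2)$, and $\oo^{\vir}=\oo$.

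The theory of \cite{Min} is that of the zero locus of $[A_1,A_2]$. Here $A_1,A_2$
are endomorphisms of a flag $V_\bullet$ with a cyclic vector $v$, and the triples
$(A_1,A_2,v)$ are taken modulo the free action of $\operatorname{Aut}(V_\bullet)$.
The commutator is regarded as a section of
$\ft^{-1}\operatorname{Hom}^{\mathrm{fil}}(V_\bullet,V_\bullet/\langle v\rangle)$
if $d_0\neq0$, and of $\ft^{-1}\operatorname{End}^{\mathrm{fil}}(V_\bullet)$ if
$d_0=0$. At $I_\bullet$ we have $V_i=I_i/I_{r+1}$, so the flag preserving
endomorphisms have character $E=\sum_{i\leq j}G_i^\vee G_j$, and in both cases the
bundle has character $\ft^{-1}(E-G_0^\vee)$. Hence
\begin{equation}\label{nc tangent}
T^{\vir}=\sum_{j=0}^rG_j+(t_1^{-1}+t_2^{-1}-1)E-\ft^{-1}(E-G_0^\vee)
=\ft^{-1}G_0^\vee+\sum_{j=0}^rG_j-M^\vee E.
\end{equation}

\subsection{Fixed points and localization}\label{localization}
The fixed points of $X=\NHilb^{\ud}(\A^2)$ are the chains of monomial ideals. We
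index them by chains of Young diagrams
\[\lambda^\bullet=(\varnothing=\lambda^0\subset\lambda^1\subset\cdots\subset\lambda^{r+1}),
\qquad|\lambda^{i+1}\setminus\lambda^i|=d_i.\]
The scheme $X^T$ is reduced, because it is closed in the fixed locus of a product
of Hilbert schemes of $\A^2$, which is smooth and finite.

Let $R\subset\Q(t_1,t_2)$ be the ring obtained from $\Z[t_1^{\pm1},t_2^{\pm1}]$ by
inverting $1-w$ for all monomials $w\neq1$. By Thomason's localization theorem
\cite{Tho}, $K_0^T(X)\otimes R$ is a free $R$-module on the classes
$[\oo_{\lambda^\bullet}]$ of the fixed points. The maps $p_*$ and $\chi_T$ are the
$R$-linear maps with
\[p_*[\oo_{\lambda^\bullet}]=[\oo_{p(\lambda^\bullet)}],\qquad
\chi_T(X,[\oo_{\lambda^\bullet}])=1.\]
Suppose that no character $T^{\vir}_{\lambda^\bullet}$ has a constant term, as we
will check in Section \ref{weights}. Since $X^T$ is reduced, the Zariski tangent
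spaces have no fixed part, and then neither do the obstruction spaces. The
virtual localization formula \cite[Theorem 3.3]{Qu} thus reads
\begin{equation}\label{virtual localization}
\oo^{\vir}_{\ud}=\sum_{\lambda^\bullet}
\frac{[\oo_{\lambda^\bullet}]}{\wedge^\bullet_{-1}\big(T^{\vir,\vee}_{\lambda^\bullet}\big)}.
\end{equation}

\section{The identity on the affine line}\label{line}

Let $N\geq 1$ and let $a_0,\dots,a_{N-1}$ be variables. We picture
$k\in\Z_{\geq0}^N$ as $N$ rows, where row $i$ has the \emph{boxes} $t_1^sa_i$ for
$0\leq s<k_i$ and the \emph{end} $t_1^{k_i}a_i$. Put $|k|=\sum_ik_i$ and
\[f_k=\prod_{\text{boxes }z}\ \prod_{\text{ends }y}\phi(y/z)
=\prod_{i,j=0}^{N-1}\prod_{s=0}^{k_i-1}\phi\big(t_1^{k_j-s}a_j/a_i\big).\]
The ratios $y/z$ are the cotangent weights at a fixed point of
$\Quot^{|k|}_N(\A^1)$, so the following is the fixed point form of
Theorem \ref{Quot series}. This interpretation plays no role in the proof.

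\begin{prop}\label{rigidity}
For all $n\geq0$ we have $\sum_{|k|=n}f_k=\alpha_n(t_2^N)$.
\end{prop}

\begin{proof}
We first show that $S=\sum_{|k|=n}f_k$ is independent of each $a_i$. Regard it as
a rational function of $a_i$ over the field generated by the other variables. As
$\phi(0)=1$ and $\phi(\infty)=t_2$, it is regular at $0$ and $\infty$. Its only
possible poles are at $a_i=t_1^la_j$ with $j\neq i$ and $l\in\Z$. Fix such a
point and put
\[w=\frac{a_i}{t_1^la_j},\qquad e_i=l+k_i,\qquad e_j=k_j.\]
At $w=1$ the boxes of rows $i$ and $j$ are the monomials $t_1^sa_j$ with $s$ in
$[l,e_i)$ and $[0,e_j)$ respectively, and their ends are $t_1^{e_i}a_j$ and
$t_1^{e_j}a_j$. A factor of $f_k$ is singular at $w=1$ exactly when the end of one
of these two rows coincides with a box of the other. Such a factor exists if and
only if
\begin{equation}\label{singular}
e_i\neq e_j\quad\text{and}\quad e_i,e_j\geq\max(l,0).
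\end{equation}
It is then unique, and equals $\phi(w)$ if $e_i<e_j$ and $\phi(w^{-1})$ if
$e_i>e_j$.

Exchange $e_i$ and $e_j$, that is, replace $(k_i,k_j)$ by $(k_j-l,k_i+l)$. This is
an involution $k\mapsto\tilde k$ without fixed points on the tuples of size $n$
satisfying \eqref{singular}. At $w=1$ it swaps two ends and moves the boxes
between them from one row to the other, so it preserves the multiset of ends and
the multiset of boxes. If $e_i<e_j$ we therefore have
\[f_k=\phi(w)g(w),\qquad f_{\tilde k}=\phi(w^{-1})\tilde g(w),\]
with $g,\tilde g$ regular at $w=1$ and $g(1)=\tilde g(1)$: both values are the
product of $\phi(y/z)$ over the pairs from these multisets with $y\neq z$. Since
$\phi(w)+\phi(w^{-1})=1+t_2$, the sum
\[f_k+f_{\tilde k}=(1+t_2)\tilde g(w)+\phi(w)\big(g(w)-\tilde g(w)\big)\]
is regular at $w=1$. Thus $S$ has no poles on $\PP^1$, and so does not depend
on $a_i$.

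To evaluate $S$, put $a_i=c^i$ and let $c\to0$. For a box $z$ in row $i$ and the
end $y$ of row $j$, the factor $\phi(y/z)$ tends to $1$ if $j>i$ and to $t_2$ if
$j<i$. By \eqref{qbinomial},
\[\sum_ku^{|k|}f_k=\prod_{i=0}^{N-1}\sum_{k_i\geq0}(t_2^iu)^{k_i}\prod_{s=1}^{k_i}\phi(t_1^s)
=\PE\left(\frac{u(1-t_2^N)(1-\ft)}{(1-t_1)(1-t_2)}\right).\qedhere\]
\end{proof}

\section{Localization calculations}

\subsection{The weights at a fixed point}\label{weights}
For Young diagrams $\lambda\subset\mu$ let
\[\mathcal{C}_{\lambda,\mu}=(Q_\mu-Q_\lambda)^\vee(1-MQ_\mu).\]
The first lemma is a standard character computation; compare \cite{GSY,Min}.

\begin{lemma}\label{tangent}
For both obstruction theories,
\[T^{\vir,\vee}_{\lambda^\bullet}=\ft\,Q_{\lambda^1}+\sum_{j=0}^r\mathcal{C}_{\lambda^j,\lambda^{j+1}}.\]
\end{lemma}

\begin{proof}
We have $G_j=Q_{\lambda^{j+1}}-Q_{\lambda^j}$, so
$E=\sum_jQ_{\lambda^{j+1}}^\vee G_j$ and the formula is the dual of
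\eqref{nc tangent}. By additivity, \eqref{GSY tangent} equals
\[\chi(I_0/I_1,\oo)+\sum_{j=0}^r\chi(I_{j+1},I_j/I_{j+1}).\]
Let $\oo_0$ be the structure sheaf of the origin. In $K$-theory
$I_j/I_{j+1}=G_j\cdot\oo_0$ and $I_{j+1}=\oo-Q_{\lambda^{j+1}}\cdot\oo_0$. We have
$\chi(\oo,\oo_0)=1$, and the Koszul resolution gives $\chi(\oo_0,\oo)=\ft^{-1}$ and
$\chi(\oo_0,\oo_0)=M^\vee$. The sum is therefore
$\ft^{-1}G_0^\vee+\sum_j(1-MQ_{\lambda^{j+1}})^\vee G_j$, which is
\eqref{nc tangent} again.
\end{proof}

\begin{lemma}\label{rows}
The character $\mathcal{C}_{\lambda,\mu}$ has no constant term, so
$P_{\mu/\lambda}=1/\wedge^\bullet_{-1}(\mathcal{C}_{\lambda,\mu})\in R$ is defined.
If $\mu$ has at most $N$ rows and $y_j=t_1^{\mu_j}t_2^j$, then
\[P_{\mu/\lambda}\prod_{z\in\mu\setminus\lambda}(1-t_2^N/z)
=\prod_{z\in\mu\setminus\lambda}\prod_{j=0}^{N-1}\phi(y_j/z).\]
\end{lemma}

\begin{proof}
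Summing along each row gives $(1-t_1)Q_\mu=\sum_{j=0}^{N-1}(t_2^j-y_j)$. Hence
\[\mathcal{C}_{\lambda,\mu}=\sum_{z\in\mu\setminus\lambda}z^{-1}
\Big(t_2^N+\sum_{j=0}^{N-1}(y_j-t_2y_j)\Big).\]
None of $t_2^N$, $y_j$, $t_2y_j$ is a box of $\mu$, so there is no constant term.
Applying $1/\wedge^\bullet_{-1}$ gives the formula.
\end{proof}

As $\ft\,Q_{\lambda^1}$ has no constant term either, \eqref{virtual localization}
holds for both theories, with the same right hand side.

\subsection{Independence of the smaller diagram}
We now specialize the framing weights.

\begin{theorem}\label{skew sum}
For every Young diagram $\lambda$ and every $n\geq0$,
\[\sum_{\substack{\mu\supset\lambda\\|\mu\setminus\lambda|=n}}
P_{\mu/\lambda}\prod_{z\in\mu\setminus\lambda}(1-m/z)=\alpha_n(m).\]
\end{theorem}

\begin{proof}
Both sides are polynomials in $m$ over $\Q(t_1,t_2)$, so it is enough to treat the
infinitely many values $m=t_2^N$ with $N>|\lambda|+n$. For such $N$ every $\mu$ in
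the sum has at most $N$ rows.

Substitute $a_i=t_1^{\lambda_i}t_2^i$ in Proposition \ref{rigidity}. No
denominator vanishes, because $a_i/a_j$ is not a power of $t_1$ for $i\neq j$.
Writing $\mu_i=\lambda_i+k_i$, the boxes become $t_1^st_2^i$ with
$\lambda_i\leq s<\mu_i$, and the ends become $y_j=t_1^{\mu_j}t_2^j$.

If $\mu_j<\mu_{j+1}$ for some $j$, then
$\lambda_{j+1}\leq\lambda_j\leq\mu_j<\mu_{j+1}$. So $t_2y_j$ is a box of row $j+1$,
and $f_k$ contains the factor $\phi(t_2^{-1})=0$. The other tuples $k$ of size $n$
correspond bijectively to the Young diagrams $\mu\supset\lambda$ with
$|\mu\setminus\lambda|=n$. For these, Lemma \ref{rows} says that $f_k$ is the
summand indexed by $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\lambda^\bullet=(\lambda^0\subset\cdots\subset\lambda^r)$ be a fixed point of
$\NHilb^{\hd}(\A^2)$. The fixed points above it are the chains
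$(\lambda^\bullet,\mu)$ with $\mu\supset\lambda^r$ and $|\mu\setminus\lambda^r|=d_r$.
At such a point $\mathcal{G}_r^\vee$ has character
$\sum_{z\in\mu\setminus\lambda^r}z^{-1}$, and since $r\geq1$, Lemma \ref{tangent}
gives
\[T^{\vir,\vee}_{(\lambda^\bullet,\mu)}=T^{\vir,\vee}_{\lambda^\bullet}+\mathcal{C}_{\lambda^r,\mu}.\]
By \eqref{virtual localization} and Theorem \ref{skew sum}, the coefficient of
$[\oo_{\lambda^\bullet}]$ in
$p_*(\wedge^\bullet_{-m}\mathcal{G}_r^\vee\cdot\oo^{\vir}_{\ud})$ is
\[\frac{1}{\wedge^\bullet_{-1}\big(T^{\vir,\vee}_{\lambda^\bullet}\big)}
\sum_\mu P_{\mu/\lambda^r}\prod_{z\in\mu\setminus\lambda^r}(1-m/z)
=\frac{\alpha_{d_r}(m)}{\wedge^\bullet_{-1}\big(T^{\vir,\vee}_{\lambda^\bullet}\big)}.\]
This is also its coefficient in $\alpha_{d_r}(m)\cdot\oo^{\vir}_{\hd}$, which proves
the pushforward formula in (b).

By Lemma \ref{tangent} with $r=0$, the cotangent space of $\Hilb^n(\A^2)$ at $I_\mu$
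is $\ft\,Q_\mu+\mathcal{C}_{\varnothing,\mu}$, while the fibre of
$\omega_{\A^2}^{[n]}$ is $\ft\,Q_\mu$. Hence
\[\alpha_n=\sum_{|\mu|=n}\frac{\wedge^\bullet_{-1}(\ft\,Q_\mu)}
{\wedge^\bullet_{-1}(\ft\,Q_\mu+\mathcal{C}_{\varnothing,\mu})}
=\sum_{|\mu|=n}P_{\mu/\varnothing}=\alpha_n(0).\]
This completes (b), and (a) is the case $m=0$.
\end{proof}

\end{document}
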